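\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator\supp{supp}
\DeclareMathOperator\inter{int}
\DeclareMathOperator\conv{conv}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\setlist[enumerate]{label=(\roman*),noitemsep,topsep=2pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Making Information More Valuable, One Prior at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask which changes to a decision problem never lead an agent with a given prior to acquire less information, whatever her posterior-separable cost. Whitmeyer proved that this holds at \emph{every} prior exactly when her value function becomes more convex. At a single prior he left a gap between the necessary and the sufficient conditions. We close that gap for all decision problems with finitely many states. We then determine exactly which sets of priors can replace ``every prior'' in his theorem. With three or more states, any one prior will do if the initial value function is differentiable. Two well-chosen priors will do in every problem except a choice between two actions, where no finite set will.
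\end{abstract}

\noindent\textbf{\textit{JEL Classifications:}} D81; D82; D83

\begin{flushright}
\emph{To see a World in a Grain of Sand}\\
William Blake, \emph{Auguries of Innocence}
\end{flushright}

\section{Introduction}

Someone who rewrites an agent's incentives often wants to be sure that she will not respond by learning less. He may know little about what learning costs her and yet know quite well what she believes at the outset. Which changes can he make?

\citet{whitmeyer} answers this question for a designer who knows neither the cost nor the prior. Let $V$ and $\hat V$ be the agent's value functions before and after the change. His main theorem says that three statements are equivalent: $\hat V-V$ is convex; at every prior, the agent does not acquire less information, whatever her cost; and at every prior, every experiment becomes more valuable. For a known prior, he shows that convexity is sufficient and that a weaker condition, shift-majorization, is necessary but not sufficient.

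We strengthen this theorem in two steps. First, in \S\ref{sec:one}, we give a \textbf{necessary and sufficient condition at a given prior}. It involves no cost function, and it need only be checked on sets of at most $n+1$ beliefs, where $n$ is the number of states. For $n\ge3$ this number cannot be lowered. We also settle when the agent is sure to acquire Blackwell-\emph{more} information at a given prior.

Second, in \S\ref{sec:many}, we ask \textbf{how many priors the theorem needs}. One might hope that a single prior always suffices. That is false, and we characterize the sets of priors that do suffice, for every decision problem. With three or more states, very few are needed. For instance, suppose the agent initially has a unique optimal action at each belief. If a change never reduces her learning at \emph{one} prior, then it raises her value for every experiment at \emph{every} prior. With two states, by contrast, the priors must be dense wherever $V$ bends.

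The number of states matters for the following reason. A failure of convexity far from the prior affects behavior only if the agent can be induced to choose whether to distinguish two nearby posteriors there. With two states, she has an optimal experiment with only two posteriors, and these must straddle the prior. With more states, there is room for additional posteriors that balance the two nearby ones.

\subsection{Motivating Example}\label{sec:example}

A mechanic faces a car with exactly one faulty part, $\theta$, and thinks all parts equally likely to be at fault. She may send the car elsewhere, for a payoff of $0$. Or she may replace one part, which pays $1$ if she is right and $-3$ if she is wrong. Her employer considers adding a premium repair of part $1$, which pays $3$ if she is right and $-5$ if she is wrong. Writing $m$ for the probability that part $1$ is faulty,
\[
\hat V-V=\begin{cases}0 & m\le 5/8,\\ 8m-5 & 5/8\le m\le 3/4,\\ 4m-2 & m\ge 3/4.\end{cases}
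\]
This function is not convex. It is nonnegative and vanishes at the prior, so the known necessary condition holds and the known sufficient condition fails.

The answer depends on the number of parts. With two, the mechanic acquires weakly more information after the change, whatever her cost. With three, there is a cost under which she acquires strictly less. Indeed, with three parts, \emph{every} change for which $\hat V-V$ is not convex reduces her learning under some cost. We verify these claims in \S\ref{sec:redux}.

\section{The Model}

We use the framework of \citet{whitmeyer}. There is a finite set $\Theta$ of $n\ge2$ states, and $\Delta$ is the simplex of beliefs. Interiors and boundaries are taken in the affine hull of $\Delta$. We write $\|\cdot\|$ for the $\ell^1$ norm, and a \emph{ball} is an open ball contained in $\inter\Delta$. Priors lie in $\inter\Delta$.

The \emph{Initial Decision Problem} $\D$ is a compact set $A\subset\mathbb R^\Theta$ of actions, each identified with its vector of payoffs. We write $a(\mu)$ for the expected payoff of $a$ at belief $\mu$, so the \emph{Value Function} is $V(\mu)=\max_{a\in A}a(\mu)$. Value functions are exactly the convex Lipschitz functions on $\Delta$. The \emph{Transformed Decision Problem} $\hat\D$ has value function $\hat V$, and
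\[W:=\hat V-V.\]
Optimality of actions refers to $\D$ unless we say otherwise. The closed convex set of beliefs at which $a$ is optimal is $C(a)$.

Two beliefs \emph{Share an Action} if some action is optimal at both. This happens if and only if $V$ is affine on the segment between them. In that case $W$ is convex on the segment, and any action optimal at an inner point of the segment is optimal on all of it. Failing to share an action amounts to a strict inequality for $V$ at the midpoint, so it survives small perturbations. A set of beliefs is \emph{Non-Redundant} if no two of its elements share an action.\footnote{The term is Whitmeyer's. We extend it to infinite problems and to beliefs with several optimal actions.}

Let $\F(\mu_0)$ be the set of Bayes-plausible distributions over posteriors, those with mean $\mu_0$. A \emph{Cost} is a continuous, strictly convex function $c\colon\Delta\to\mathbb R$; continuity ensures that solutions exist. In $\D$ the agent solves
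\[\max_{\Phi\in\F(\mu_0)}\E_\Phi[V-c]+c(\mu_0),\]
and in $\hat\D$ she solves the same problem with $\hat V$. We use a standard consequence of concavification \citep{kam,caplin}. There is an affine $\ell\ge V-c$ such that the solutions are exactly the Bayes-plausible distributions on the \emph{Contact Set} $\{V-c=\ell\}$, and some solution has finite support. The contact set is non-redundant, because $V-c$ is strictly concave on any segment on which $V$ is affine.

We say that $\Upsilon$ is a mean-preserving contraction (MPC) of $\Phi$, and $\Phi$ a mean-preserving spread (MPS) of $\Upsilon$, if $\E_\Upsilon\phi\le\E_\Phi\phi$ for all convex $\phi$. The contraction is strict if also $\Upsilon\ne\Phi$.

\begin{definition}
The transformation \emph{Passes at $\mu_0$} if for every cost and every solution $\Phi^*$ in $\D$, some solution in $\hat\D$ is not a strict MPC of $\Phi^*$. It \emph{$\mu_0$-Generates More Information Acquisition} if for every cost and every such $\Phi^*$, some solution in $\hat\D$ is an MPS of $\Phi^*$.
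\end{definition}

Passing at $\mu_0$ is our shorthand for Whitmeyer's ``does not $\mu_0$-generate less information acquisition.'' Here are the results from which we start.

\begin{theorem}[\citealp{whitmeyer}, Theorems 3.1 and 5.4]\label{thm:known}
The following are equivalent: $W$ is convex; the transformation passes at every prior; $\E_\Phi\hat V-\hat V(\mu_0)\ge\E_\Phi V-V(\mu_0)$ for every prior $\mu_0$ and every $\Phi\in\F(\mu_0)$. Moreover, if the transformation passes at $\mu_0$, there is an affine $\ell\le W$ with $\ell(\mu_0)=W(\mu_0)$.
\end{theorem}

\section{Not Learning Less at a Given Prior}\label{sec:one}

Fix a prior $\mu_0$. For a compact $X\subseteq\Delta$ with $\mu_0\in\conv X$, let
\[M(X):=\max\{\E_\Phi W:\Phi\in\F(\mu_0),\ \supp\Phi\subseteq X\}.\]
This is the largest gain from the transformation among experiments whose posteriors lie in $X$. For finite $S$, the distributions on $\conv S$ are the MPCs of the distributions on $S$. Thus $M(S)=M(\conv S)$ says that garbling does not raise the largest gain.

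\begin{theorem}\label{thm:one}
For any $\D$, $\hat\D$ and $\mu_0$, the following are equivalent:
\begin{enumerate}
\item The transformation passes at $\mu_0$.
\item $M(S)=M(\conv S)$ for every finite non-redundant $S$ with $\mu_0\in\conv S$.
\item $M(S)=M(\conv S)$ for every such $S$ with at most $n+1$ elements.
\end{enumerate}
\end{theorem}

First, we prove sufficiency.

\begin{lemma}\label{lem:suff}
Statement (ii) implies statement (i).
\end{lemma}
\begin{proof}
Fix a cost and a solution $\Phi^*$ in $\D$, and let $K=\conv\supp\Phi^*$. Take a finitely supported solution $\hat\Phi$ in $\hat\D$. If it is not an MPC of $\Phi^*$, we are done. Otherwise its support lies in $K$, hence in $\conv S$ for a finite set $S$ of extreme points of $K$. These points belong to $\supp\Phi^*$. So $S$ is non-redundant, and every Bayes-plausible distribution on $S$ is a solution in $\D$.

By (ii), one such distribution, $\Phi'$, has $\E_{\Phi'}W\ge\E_{\hat\Phi}W$. Adding $\E_{\Phi'}[V-c]\ge\E_{\hat\Phi}[V-c]$ shows that $\Phi'$ is a solution in $\hat\D$. It is not a strict MPC of $\Phi^*$: an MPS arises by spreading each belief \citep{blackwell}, and an extreme point of $K$ cannot be spread within $K$.
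\end{proof}

Second, we build a cost that controls both problems at once. The idea of making the cost touch the maximum of the two value functions comes from the proof of Proposition 3.7 in \citet{whitmeyer}.

\begin{lemma}\label{lem:cost}
Let $S$ be non-redundant in $\D$ and $T$ be non-redundant in $\hat\D$, both finite and both containing $\mu_0$ in their convex hulls. Suppose that for some affine $\ell$,
\[W<\ell\text{ on }S\setminus T,\qquad W=\ell\text{ on }S\cap T,\qquad W>\ell\text{ on }T\setminus S.\]
Then there is a cost under which the solutions in $\D$ and in $\hat\D$ are exactly the Bayes-plausible distributions on $S$ and on $T$, respectively.
\end{lemma}
\begin{proof}
See Appendix \ref{app:cost}.
\end{proof}

Third, we describe the configurations to which this cost will be applied.

\begin{definition}
A \emph{Witness} consists of a finite non-redundant set $S$, an affine $\ell$ and a finitely supported $\Upsilon\in\F(\mu_0)$ such that
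\begin{enumerate}
\item $W\le\ell$ on $S$, and $Y:=\{x\in S:W(x)=\ell(x)\}$ is affinely independent;
\item $\Upsilon$ is supported on $Y\cup Z$ and $\Upsilon(Z)>0$, where $Z:=\{z\in\conv S:W(z)>\ell(z)\}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:witness}
If $(S,\ell,\Upsilon)$ is a witness, then $M(S)<M(\conv S)$ and the transformation does not pass at $\mu_0$.
\end{lemma}
\begin{proof}
The first claim holds because $M(S)\le\ell(\mu_0)<\E_\Upsilon W$. For the second, keep $S$ and $\ell$, and choose $\Upsilon$ so that its support $T$ has as few elements as possible.

The set $T$ is affinely independent. Otherwise $\Upsilon$ would be a mixture of two Bayes-plausible distributions with smaller supports, one of which puts weight on $Z$. It is also non-redundant in $\hat\D$. For suppose that $\hat V$ is affine between distinct $x,y\in T$. Then $W-\ell$ is concave on $[x,y]$ and nonnegative at the ends. It is positive in between, either because one end is in $Z$ or because both are in $S$, so that $V$ is not affine there. Pooling $x$ and $y$ would then shrink the support.

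As $Y$ is affinely independent, some affine $h$ equals $0$ on $Y\cap T$ and $1$ on $Y\setminus T$. For small $\delta>0$, Lemma \ref{lem:cost} applies to $S$, $T$ and $\ell+\delta h$. Under the resulting cost, $\Upsilon$ is the only solution in $\hat\D$. Spreading each point of $T\cap Z$ over $S$ gives a solution in $\D$ of which $\Upsilon$ is a strict MPC.
\end{proof}

Say that the \emph{Simplex Property} holds at $\mu_0$ if, whenever $S$ is non-redundant and affinely independent and $\mu_0$ is in the relative interior of $\conv S$, the function $W$ lies weakly below its affine interpolation from $S$ throughout $\conv S$. If this fails at a point $z$, some Bayes-plausible distribution on $S\cup\{z\}$ puts weight on $z$, and we have a witness with $Y=S$. Hence passing at $\mu_0$ implies the simplex property.

Fourth, we show that the simplex property restricts $W$ far from the prior. Here a third state is essential.

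\begin{lemma}\label{lem:local}
Let $n\ge3$, let the simplex property hold at $\mu_0$, and let $a$ be optimal at $\mu_0$.
\begin{enumerate}
\item $W$ is convex on a neighborhood in $\Delta$ of each belief outside $C(a)$.
\item For every polytope $Q\subseteq\Delta$ and affine $\ell$, the maximum of $W-\ell$ over $Q$ is attained on an edge or at a vertex.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix \ref{app:local}.
\end{proof}

The second part lets us reduce any profitable garbling to the pooling of two posteriors.

\begin{lemma}\label{lem:exist}
If statement (ii) of Theorem \ref{thm:one} fails, there is a witness with $|S|\le n+1$.
\end{lemma}
\begin{proof}
See Appendix \ref{app:exist}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Statement (ii) implies (iii) trivially and (i) by Lemma \ref{lem:suff}. If (ii) fails, Lemmas \ref{lem:exist} and \ref{lem:witness} show that (i) and (iii) both fail.
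\end{proof}

\subsection{Two States or Two Actions}

Call $W$ \emph{Radially Convex at $\mu_0$} if it lies weakly below its chord on every segment that has $\mu_0$ as an inner point. Equivalently, for every direction $v$, the slope
\[t\mapsto\frac{W(\mu_0+tv)-W(\mu_0)}{t}\]
is nondecreasing over the $t\ne0$ for which it is defined.\footnote{The chord inequality at $\mu_0$ compares slopes on opposite sides of $\mu_0$. Letting one end of the segment tend to $\mu_0$ compares slopes on the same side. Conversely, monotone slopes put $W$ below the two chords from $\mu_0$ to the ends, and put these below the full chord.}

\begin{corollary}\label{cor:radial}
If the transformation passes at $\mu_0$, then $W$ is radially convex at $\mu_0$. The converse holds if $n=2$ or if $V$ is the maximum of two affine functions.
\end{corollary}
\begin{proof}
If the ends of a segment through $\mu_0$ share an action, $W$ is convex on it. If they do not, the simplex property applies. In the two cases of the converse, the convex hull of a finite non-redundant set is a point or a segment. If $\mu_0$ is an inner point of the segment, radial convexity lets us spread any distribution to the ends without lowering the expectation of $W$. Otherwise there is only one Bayes-plausible distribution. So Theorem \ref{thm:one}(ii) holds.
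\end{proof}

\subsection{More Information at a Given Prior}

Propositions 3.6 and 3.7 in \citet{whitmeyer} ask when the agent acquires more information at every prior, and the second assumes that both problems are finite. We can fix the prior and drop finiteness.

\begin{proposition}\label{prop:more}
Take any $\D$, $\hat\D$ and $\mu_0$.
\begin{enumerate}
\item If $n=2$, the transformation $\mu_0$-generates more information acquisition if and only if $W$ is radially convex at $\mu_0$.
\item If $n\ge3$, it does so if and only if $V$ or $W$ is affine.
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix \ref{app:more}.
\end{proof}

\section{How Many Priors Are Needed?}\label{sec:many}

\begin{definition}
A nonempty set $P$ of priors is \emph{Revealing} for $\D$ if, for every $\hat\D$, passing at each prior in $P$ implies that $W$ is convex.
\end{definition}

The revealing sets are precisely those that can replace ``every prior'' in the second of the three equivalent statements of Theorem \ref{thm:known}.

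A \emph{Cell} is a set $C(a)$ with nonempty interior. In that interior only $a$ is optimal, so there are at most countably many cells. A \emph{Kink} is an interior belief at which $V$ is not differentiable, that is, at which two distinct actions are optimal.

\begin{definition}
A ball $N$ is a \emph{Blind Spot} of $P$ if
\[P\cap\conv\bigl(N\cup(\Delta\setminus G)\bigr)=\emptyset\]
for a set $G$ of one of the following two types:
\begin{enumerate}[label=(\alph*)]
\item $G$ is the union of two distinct cells, each of which meets $N$, and $N\subseteq G$.
\item $G$ is a cell whose boundary meets $N$ and does so only at kinks.
\end{enumerate}
\end{definition}

In a blind spot, the agent's behavior jumps. Yet no experiment available at a prior in $P$ can combine posteriors in $N$ solely with posteriors outside the cells at the jump. If $\D$ is finite, a blind spot of type (b) contains one of type (a), centered at a generic point of a facet of $G$.

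\begin{theorem}\label{thm:many}
Take any $\D$ and any nonempty set $P$ of priors.
\begin{enumerate}
\item If $n\ge3$, then $P$ is revealing if and only if it has no blind spot.
\item If $n=2$, then $P$ is revealing if and only if $V$ is affine on every open interval disjoint from $P$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendices \ref{app:onlyif} and \ref{app:if}.
\end{proof}

To show that a set is not revealing, we hide a small failure of convexity where no relevant experiment can use it. The main tool is the next lemma.

\begin{lemma}\label{lem:dent}
Let $N$ be a ball on which $V$ is not affine. There is a problem $\hat\D$, finite if $\D$ is, such that $W$ is not convex but
\[W\Bigl(\sum_k\lambda_kx_k\Bigr)\le\sum_k\lambda_kW(x_k)\]
for every convex combination of beliefs of which at most one lies in $N$.
\end{lemma}
\begin{proof}
See Appendix \ref{app:dent}.
\end{proof}

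\subsection{One, Two or Infinitely Many}

\begin{corollary}\label{cor:suff}
If $n\ge3$, then $P$ is revealing under any one of these conditions:
\begin{enumerate}
\item $V$ has no kinks.
\item Some action that is optimal at a prior in $P$ is optimal at no boundary point of $\Delta$.
\item Three actions with non-collinear payoff vectors are each optimal at some prior in $P$.
\end{enumerate}
\end{corollary}
\begin{proof}
Suppose $N$ is a blind spot. Let $\Sigma$ be the part of $N$ that lies on the boundary of the cell or cells forming $G$. It consists of kinks, which rules out (i). It separates $N$, so it lies in no affine set of dimension $n-3$.

Take $x\in\Sigma$ and $\mu\in P$, and let $y$ be the point at which the ray from $x$ through $\mu$ leaves $\Delta$. Then $y\in G$, since $N$ is a blind spot. So $x$ and $y$ share an action, and every action optimal at $\mu$ is optimal at both. Optimality at $y$ rules out (ii). Optimality on all of $\Sigma$ rules out (iii), because three non-collinear actions tie on an affine set of dimension at most $n-3$.
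\end{proof}

Under (i), every single prior is revealing. This covers, for example, estimation with quadratic loss. Condition (ii) covers every prior when $V$ is strictly convex, and it also covers many finite problems.

\begin{corollary}\label{cor:count}
Let $n\ge3$.
\begin{enumerate}
\item If $V$ is the maximum of two affine functions and is not affine, then $P$ is revealing if and only if its closure contains every kink. In particular, no finite set is revealing.
\item In every other problem, some set of at most two priors is revealing.
\item Any three priors at which three different actions are uniquely optimal form a revealing set.
\end{enumerate}
\end{corollary}
\begin{proof}
In (i), the two cells cover $\Delta$. So a blind spot exists exactly when some ball contains a kink and misses $P$.

In (ii), if there are no kinks, one prior suffices. Otherwise let $\mu$ be a kink. If the actions optimal at $\mu$ are not collinear, $\{\mu\}$ is revealing. If they are, let $a_1$ and $a_2$ be the two extreme ones. As $V\ne\max\{a_1,a_2\}$, some $a_3$ is optimal, and strictly better than both, at a prior $\mu'$. Were $a_3$ collinear with $a_1$ and $a_2$, it would be optimal at $\mu$ and hence lie between them, which is impossible. So Corollary \ref{cor:suff}(iii) applies to $\{\mu,\mu'\}$.

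In (iii), the three actions are not collinear, since the middle one could never be uniquely optimal.
\end{proof}

\subsection{The Mechanic, Redux}\label{sec:redux}

Return to \S\ref{sec:example}. With two parts, the slope of $W$ measured from the prior $1/2$ is $0$ for $m\le5/8$. It rises to $4$ at $m=3/4$ and stays there. By Proposition \ref{prop:more}, the mechanic acquires more information.

With three parts, let $S$ consist of
\[x_1=(.74,0,.26),\quad x_2=(.76,.24,0),\quad y_1=(0,1,0),\quad y_2=(.2,0,.8).\]
These beliefs induce the four initial actions. Let $\ell(\mu)=1.38\,(\mu(1)-\mu(3)/4)$. Then $W=\ell=0$ at $y_1$ and $y_2$. At $x_1$ and $x_2$, $W$ equals $.92$ and $1.04$, while $\ell$ equals $.9315$ and $1.0488$. At their midpoint $z$, however, $W(z)=1>.99015=\ell(z)$. The uniform prior is interior to $\conv\{z,y_1,y_2\}$, so we have a witness.

The example uses $n+1$ beliefs. In general this cannot be avoided.

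\begin{proposition}\label{prop:sharp}
Let $n\ge3$, $1-1/n<t<1$ and $V(\mu)=\max\{0,\max_\theta\mu(\theta)-t\}$. The uniform prior is revealing. Moreover, at that prior, Theorem \ref{thm:one} is false if $n+1$ is replaced by $n$.
\end{proposition}
\begin{proof}
The cells are the disjoint corners $C_\theta=\{\mu(\theta)\ge t\}$ and the central cell $C_0$. A blind spot of type (a) would have $G=C_0\cup C_\theta$ and would contain a belief $p$ with $p(\theta)=t$. The vertices $e_k$ of $\Delta$ with $k\ne\theta$ lie outside $G$, and the uniform prior is the convex combination
\[\frac1{nt}\,p+\frac1n\sum_{k\ne\theta}\Bigl(1-\frac{p(k)}t\Bigr)e_k .\]
So there is no blind spot.

Now apply Lemma \ref{lem:dent} to a ball $N\subset\{\mu(n)>1-1/n\}$ that meets both $C_0$ and $C_n$. The resulting $W$ is not convex, so the transformation does not pass at the uniform prior. Suppose a non-redundant $S$ with $|S|\le n$ has two points in $N$. Its other points lie in $C_1\cup\dots\cup C_{n-1}$ and miss some $C_k$ with $k<n$. Every point of $S$ then gives state $k$ probability below $1/n$, so $\conv S$ misses the prior. Hence each relevant $S$ with $|S|\le n$ has at most one point in $N$, and Lemma \ref{lem:dent} gives $M(S)=M(\conv S)$.
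\end{proof}

\section{Related Work \& Discussion}

The closest paper is \citet{whitmeyer}, whose question and definitions we adopt. Parts of his theorem have earlier sources. As \citet{delara25} points out, the equivalence between convexity of $W$ and a greater value for exogenous information appears in \citet{jones}. That convexity prevents a fall in information acquisition is due to \citet{chambers}, and \citet{denti} and \citet{yoder} prove stronger statements about the supports of solutions. Our proof of Proposition \ref{prop:more}(i) adapts the comparison of supports in Yoder's Proposition 4 to a weaker hypothesis. Our proof of part (ii) adapts Whitmeyer's use of two crossing binary experiments.

\citet{delara25,delara26} translates convexity of $W$ into primitives: the new problem must be equivalent to the old one together with a parallel problem, with payoffs added. At a revealing set of priors, his condition is therefore necessary and sufficient for not learning less. The same is true of Whitmeyer's condition that a single undominated action added to a finite problem be refining. \citet{curello} characterize the shifts in a persuader's payoff that lead to no less, or to more, informative signals. They also show that ``more'' is available only in trivial cases once payoffs depend on several moments of the belief. Their theorems fix the objective and vary the prior, whereas ours fix the prior and vary the cost.

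Two limits should be noted. The state space is finite throughout. And our necessity arguments, like Whitmeyer's, use the full class of strictly convex costs, including costs with kinks. Our sufficient conditions for passing remain sufficient for any smaller class, such as smooth costs or multiples of entropy. We do not claim that they remain necessary there.

\appendix
\section{Omitted Proofs}

\subsection{Lemma \ref{lem:cost} Proof}\label{app:cost}
\begin{proof}
Let $U=\max\{V,\hat V-\ell\}$ and $R=S\cup T$. Within $R$, we have $U=V$ exactly on $S$ and $U=\hat V-\ell$ exactly on $T$.

Suppose $U$ were affine between two points of $R$. One of the convex functions $V$ and $\hat V-\ell$ equals $U$ at the midpoint, and hence on the whole segment. The two points would then violate the non-redundancy of $S$ or of $T$. So there is a $\kappa>0$ with
\[\tfrac12U(x)+\tfrac12U(x')-U\bigl(\tfrac12(x+x')\bigr)\ge\kappa\quad\text{for all distinct }x,x'\in R.\]
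Let $q(x)=\sum_\theta x(\theta)^2$, fix $\varepsilon\in(0,\kappa)$, and let $L$ exceed the Lipschitz constant of $f=U-\varepsilon q$. For a distribution $\lambda$ on $R$, write $m_\lambda$ for its mean. Define
\[c(y)=\varepsilon q(y)+\min_\lambda\Bigl\{\sum_{x\in R}\lambda_xf(x)+L\|y-m_\lambda\|\Bigr\}.\]
The minimum is a convex Lipschitz function of $y$, so $c$ is a cost.

Let $\sigma=\sum_{x\ne x'}\lambda_x\lambda_{x'}$, summing over ordered pairs. Since $m_\lambda=\sum_{x,x'}\lambda_x\lambda_{x'}(x+x')/2$, convexity gives $\sum_x\lambda_xU(x)-U(m_\lambda)\ge\kappa\sigma$. Also
\[\sum_x\lambda_xq(x)-q(m_\lambda)=\tfrac12\sum_{x,x'}\lambda_x\lambda_{x'}q(x-x')\le\sigma.\]
The expression in braces is therefore at least $f(m_\lambda)+(\kappa-\varepsilon)\sigma+L\|y-m_\lambda\|\ge f(y)$. It equals $f(y)$ exactly when $\lambda$ is a point mass at $y$. Thus $c\ge U$, with equality exactly on $R$.

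It follows that $V-c\le0$, with equality exactly on $S$, and that $\hat V-c\le\ell$, with equality exactly on $T$. This identifies the solutions.
\end{proof}

\subsection{Lemma \ref{lem:local} Proof}\label{app:local}
\begin{proof}
(i) Let $y(z)=\mu_0+t(\mu_0-z)$, with $t>0$ so small that $y(z)\in\Delta$ for all $z\in\Delta$. Take $p\notin C(a)$. Then $p$ and $y(p)$ share no action, since otherwise $a$ would be optimal on the whole segment between them. So $p$ has a convex neighborhood $N$ in $\Delta$ such that $x$ and $y(z)$ share no action for any $x,z\in N$.

Take $x_1,x_2\in N$, not collinear with $\mu_0$, and $z$ strictly between them. If $x_1$ and $x_2$ share an action, $W$ is convex on $[x_1,x_2]$. If not, the simplex property applies to $\{x_1,x_2,y(z)\}$. Either way $W(z)$ lies weakly below the chord. As $n\ge3$, such pairs are dense in $N\times N$, and continuity finishes the proof.

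(ii) Among the maximizers, take one, $z$, of largest Euclidean norm. If $z$ is neither a vertex nor on an edge, $Q$ contains a two-dimensional disc $E$ centered at $z$. We claim that $W$ is convex on some short segment in $E$ centered at $z$. This is clear if $C(a)$ contains a neighborhood of $z$ in $E$. Otherwise some line through $z$ in the plane of $E$ has the convex set $C(a)\cap E$ on one closed side. By (i), $W$ is convex on the short parallel segments on the other side, and the claim follows in the limit.

Both ends of this segment are then maximizers, and one has a larger norm than $z$. This is a contradiction.
\end{proof}

\subsection{Lemma \ref{lem:exist} Proof}\label{app:exist}
\begin{proof}
If the simplex property fails, we already have a witness with $|S|\le n$. So assume that it holds, and let $S$ be non-redundant with $M(S)<M(\conv S)$. Passing to a face of $\conv S$, we may assume that $\mu_0$ is in its relative interior. Let $k$ be its dimension. The simplex property rules out $k\le1$, so $k\ge2$ and $n\ge3$.

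\emph{General position.} For $y\in\conv S$ and small $\gamma>0$, let $g(x)=(1-\gamma)x+\gamma y$. The set $g(S)$ is non-redundant, and $\mu_0$ is in the relative interior of its convex hull. The numbers $M(g(S))$ and $M(\conv g(S))$ are the values at $g^{-1}(\mu_0)$ of the concave envelopes of $W\circ g$ restricted to $S$ and to $\conv S$. As $\gamma\to0$, they tend to $M(S)$ and $M(\conv S)$. This is because $W\circ g\to W$ uniformly and concave functions are continuous on relative interiors. Fix a small $\gamma$. For almost every $y$, no $k$ points of $g(S)$ contain $\mu_0$ in their affine hull. Replace $S$ by such a set $g(S)$.

\emph{An edge.} By linear programming duality, some affine $\ell\ge W$ on $S$ has $\ell(\mu_0)=M(S)$, and $\mu_0\in\conv S_0$ for $S_0=\{x\in S:W(x)=\ell(x)\}$. By general position and Carath\'eodory's theorem, $\conv S_0$ has dimension $k$ and contains $\mu_0$ in its relative interior. Since $M(\conv S)>\ell(\mu_0)$, the function $W-\ell$ is positive somewhere on $\conv S$. By Lemma \ref{lem:local}(ii), it is positive at a point $z\in[x_1,x_2]$ with $x_1,x_2\in S$. General position gives $z\ne\mu_0$.

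\emph{The witness.} Let $r$ be the last point of $\conv S_0$ on the ray from $z$ through $\mu_0$. It lies strictly beyond $\mu_0$, on the relative boundary. Take an affine $h$ with $h\ge0$ on $S_0$, $h(r)=0$ and $h(\mu_0)>0$. Then $h(z)>0$.

Let $S_1=S_0\cap\{h=0\}$. We have $r\in\conv S_1$, and at most one of $x_1,x_2$ lies in $S_1$. Choose an affinely independent $Y\subseteq S_1$ with $r\in\conv Y$, and make it contain $x_i$ if $x_i\in S_1$. This is possible because one vertex may be prescribed in Carath\'eodory's theorem. As $Y\subset\{h=0\}$, we have $|Y|\le k$.

Let $S'=Y\cup\{x_1,x_2\}$ and $\ell'=\ell+\delta h$. For small $\delta>0$, we have $W=\ell'$ on $Y$, $W<\ell'$ on $S'\setminus Y$, and $W(z)>\ell'(z)$. Since $\mu_0$ lies strictly between $z$ and $r$, some Bayes-plausible distribution on $Y\cup\{z\}$ puts weight on $z$. This is a witness, and $|S'|\le k+2\le n+1$.
\end{proof}

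\subsection{Proposition \ref{prop:more} Proof}\label{app:more}
\begin{proof}
Generating more information acquisition implies passing, since an MPS of $\Phi^*$ is not a strict MPC of it.

(i) Necessity follows from Corollary \ref{cor:radial}. For sufficiency, identify $\Delta$ with $[0,1]$ and fix a cost. Let $\ell\ge V-c$ and $\hat\ell\ge\hat V-c$ be the affine functions describing the solutions, with contact sets $Z$ and $\hat Z$. The function
\[f=(\hat V-c-\hat\ell)-(V-c-\ell)\]
differs from $W$ by an affine function. It is nonnegative on $\hat Z$, nonpositive on $Z$, and negative on $Z\setminus\hat Z$.

Let $\Phi^*$ be a solution in $\D$. If it is degenerate, there is nothing to prove. Otherwise let $x<\mu_0<y$ be the extreme points of its support. Suppose $\hat x=\min\hat Z$ exceeds $x$. Then $\hat x\in(x,y)$, $f(x)<0$ and $f(y)\le0$. Radial convexity gives $f(\hat x)<0$, a contradiction. So $\min\hat Z\le x$, and likewise $\max\hat Z\ge y$. The Bayes-plausible distribution on these two points is a solution in $\hat\D$ and an MPS of $\Phi^*$.

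(ii) If $V$ is affine, the agent learns nothing in $\D$. If $W$ is affine, the two problems have the same solutions. Now suppose that neither is affine and that the transformation passes at $\mu_0$. Take $\ell\le W$ as in Theorem \ref{thm:known}, and let $a$ be optimal at $\mu_0$. The sets $\Delta\setminus C(a)$ and $\{W>\ell\}$ are nonempty and open in $\Delta$. Choose $x$ in the first and $x'$ in the second, not collinear with $\mu_0$.

Let $\Psi\in\F(\mu_0)$ be supported on $x'$ and one other point. Then $\E_\Psi W>W(\mu_0)$. So $W$ is not concave between these points, and $T=\supp\Psi$ is non-redundant in $\hat\D$. Let $\Phi\in\F(\mu_0)$ be supported on $x$ and a point so close to $\mu_0$ that $2\delta:=\E_\Psi W-\E_\Phi W>0$. As $x\notin C(a)$, the set $S=\supp\Phi$ is non-redundant in $\D$.

Some affine function equals $W+\delta$ on $S$ and $W-\delta$ on $T$, because the two lines meet only at $\mu_0$ and the prescribed values agree there. By Lemma \ref{lem:cost}, some cost makes $\Phi$ and $\Psi$ the unique solutions in $\D$ and $\hat\D$. They lie on different lines, so $\Psi$ is not an MPS of $\Phi$.
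\end{proof}

\subsection{Lemma \ref{lem:dent} Proof}\label{app:dent}
\begin{proof}
Choose $p\in N$ such that $V$ is affine on no neighborhood of $p$. Choose $r>0$ such that $N$ contains the ball of radius $2r$ about $p$. Let $a$ be optimal at $p$, and let $g=-\varepsilon(V-a)\le0$, with $\varepsilon\in(0,1]$ so small that $g$ is $\frac14$-Lipschitz. Set
\[W(x)=\max\{g(x),\ \|x-p\|-r\}.\]
Then $V+W$ is the maximum of $(1-\varepsilon)V+\varepsilon a$ and $V+\|\cdot-p\|-r$. It is therefore a value function, and it is piecewise affine if $V$ is. Near $p$, $W=g$ is concave and not affine, so $W$ is not convex.

Let $z=\sum_k\lambda_kx_k$ with at most one $x_k$ in $N$, and let $x_1$ be nearest to $p$. For $k\ge2$ we have $\|x_k-p\|\ge2r$, so
\[\tfrac14\|x_k-x_1\|\le\tfrac12\|x_k-p\|\le\|x_k-p\|-r\le W(x_k).\]
Using $g\le0$,
\[g(z)\le\lambda_1g(x_1)+\tfrac14\sum_{k\ge2}\lambda_k\|x_k-x_1\|\le\sum_k\lambda_kW(x_k).\]
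By convexity of the norm, $\|z-p\|-r$ obeys the same bound. Hence so does $W(z)$.
\end{proof}

\subsection{Theorem \ref{thm:many} Proof: Two States, and Necessity}\label{app:onlyif}
\begin{proof}
\emph{Two states.} Suppose $V$ is affine on every open interval disjoint from $P$, and the transformation passes on $P$. On any segment, $W$ lies weakly below its chord. This follows from Corollary \ref{cor:radial} if the interior of the segment meets $P$, and from the affinity of $V$ if it does not. So $W$ is convex.

Conversely, let $V$ be non-affine on an open interval $N$ disjoint from $P$, and take $W$ from Lemma \ref{lem:dent}. A segment containing a prior in $P$ has at most one end in $N$. So $W$ is radially convex at each such prior, and the transformation passes on $P$.

\emph{A blind spot of type (a).} Now let $n\ge3$. If a non-redundant set has two points in $N$, one lies in each of the two cells, and its remaining points lie outside $G$. Its convex hull then misses $P$. So every non-redundant $S$ whose convex hull meets $P$ has at most one point in $N$. For the $W$ of Lemma \ref{lem:dent}, spreading any distribution on $\conv S$ to $S$ weakly raises the expectation of $W$. By Theorem \ref{thm:one}, the transformation passes on $P$, although $W$ is not convex.

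\emph{A blind spot of type (b).} Let $G=C(a)$ and $o\in\inter G$. Let
\[\rho(y)=\inf\{t>0:o+(y-o)/t\in G\}\]
be the gauge of $G$ about $o$, a convex Lipschitz function. At each point of $N\cap\partial G$, some $b\ne a$ is optimal, and $a(o)>b(o)$. For each integer $j\geq1$, the points at which some optimal $b$ has $a(o)-b(o)\ge1/j$ form a relatively closed set. By Baire's theorem, one of these sets contains a neighborhood in $\partial G$ of some $p\in N\cap\partial G$. Put $\varepsilon=1/j$ for that $j$.

For $y\notin G$ near $p$, apply this at the boundary point $o+(y-o)/\rho(y)$. We obtain
\[V(y)-a(y)\ge b(y)-a(y)=(\rho(y)-1)\bigl(a(o)-b(o)\bigr)\ge\varepsilon(\rho(y)-1).\]
Let $g=\varepsilon\min\{\rho-1,0\}$ and $\psi=a+\varepsilon(\rho-1)$. Then $V+g$ equals $\psi$ on $G$ and equals $V$ off $G$, and near $p$ it is at least $\psi$. Along any line near $p$, it is thus convex on each piece cut out by $G$. Its slope does not fall at a junction, because there it touches the convex minorant $\psi$. So $V+g$ is convex on a ball about $p$, of radius $2r$ say, contained in $N$.

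Set $W(x)=\max\{g(x),\|x-p\|-r\}$. The function $V+W$ is convex on that ball, and it equals $V+\|\cdot-p\|-r$ where $\|x-p\|>r$. Hence it is a value function. Near $p$, $W=g$, whose slope along the ray from $o$ falls at $p$. So $W$ is not convex.

Finally, $W$ lies weakly below the convex function $\max\{0,\|x-p\|-r\}$, with equality outside $N\cap G$. A non-redundant set with a point in $N\cap G$ has all its other points outside $G$, so its convex hull misses $P$. On every other non-redundant set, $W$ equals its convex majorant and therefore satisfies Jensen's inequality. By Theorem \ref{thm:one}, the transformation passes on $P$.
\end{proof}

\subsection{Theorem \ref{thm:many} Proof: Sufficiency}\label{app:if}
\begin{proof}
Let $n\ge3$. Suppose that $P$ has no blind spot, that the transformation passes on $P$, and that $W$ is not convex. We derive a contradiction in four steps.

\medskip
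\emph{Step 1: A point at which the slope of $W$ falls.} Let $a$ be optimal at some prior in $P$, and let $K=C(a)$. The function $W$ is convex on $K$ and, by Lemma \ref{lem:local}, locally convex off $K$. Take a segment in $\inter\Delta$, with direction $v$, on which $W$ is not convex. The same is true of all its small translates. Each of them therefore contains an end $x$ of a chord of $K$ parallel to $v$ at which
\[J(x):=W'(x;v)+W'(x;-v)<0.\]
Here primes denote one-sided directional derivatives.

The projection of $K$ along $v$ thus has nonempty interior in $\mathbb R^{n-2}$, and we can choose $x$ over that interior. There $K$ is the region between the graphs of a convex and a concave function, which either coincide or never meet. So near $x$, the boundary of $K$ is a Lipschitz graph $\Sigma$. For some $\delta>0$ and all $x'\in\Sigma$ near $x$, the function $W$ is convex on each of the two segments $[x',x'\pm\delta v]$. Hence
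\[J(x')=\inf_{0<t\le\delta}\frac{W(x'+tv)+W(x'-tv)-2W(x')}{t},\]
which is upper semicontinuous on $\Sigma$. Shrinking $\Sigma$, we may assume $J<0$ throughout. As $\hat V$ is convex, every point of $\Sigma$ is a kink of $V$.

Almost every $p\in\Sigma$ has the following two properties.
\begin{enumerate}
\item The function whose graph is $\Sigma$, and the restrictions of $V$ and $\hat V$ to $\Sigma$, are differentiable at $p$.
\item Each cell containing $p$ coincides near $p$ with one of the two closed sides of $\Sigma$.
\end{enumerate}
The first is Rademacher's theorem. The second holds for $K$ if $K$ is a cell. For any other cell $C$, the set $C\cap K$ is a convex subset of $\partial K$ and of a hyperplane supporting $C$. If it has dimension $n-2$, then $C$ has the required form at each point of $\Sigma$ in its relative interior. The remaining points of $C\cap\Sigma$ form a null set, and there are countably many cells.

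Fix such a $p$, and let $\eta$ be a nonzero affine function vanishing on the tangent hyperplane to $\Sigma$ at $p$. By (i), any two affine functions supporting $V$ at $p$ differ by a multiple of $\eta$. The same holds for $\hat V$. Since $J(p)<0$, there are an affine $\ell_p$ and a $\kappa>0$ with
\begin{equation}\label{eq:kink}
W(x)=\ell_p(x)-\kappa|\eta(x)|+o(\|x-p\|).
\end{equation}

Let $G$ be the union of the cells containing $p$; by (ii), there are at most two. Let $O$ be the set of beliefs sharing no action with $p$, which is open in $\Delta$. The actions optimal at $p$ lie on a segment, with extreme elements $b_1$ and $b_2$, so $\Delta\setminus O=C(b_1)\cup C(b_2)$. Each $C(b_i)$ is either a cell or nowhere dense. Hence $O$ is dense in $\Delta\setminus G$.

\medskip
\emph{Step 2: Balancing beliefs near $p$.} For every small ball $N$ about $p$, the set $\conv(N\cup(\Delta\setminus G))$ meets $P$. This is trivial if $G$ is empty. Otherwise it holds because $G$ is of type (a) or (b), by (ii), and $N$ is not a blind spot.

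So some $\mu\in P$ is an average of a point $x\in N$ and points outside $G$. We may give $x$ positive weight, since $\Delta\setminus G$ is open in $\Delta$ and $\mu$ is interior. We may then move the other points into $O$ by adjusting $x$ slightly. Thus there are points $x$ arbitrarily near $p$ that admit a representation
\begin{equation}\label{eq:rep}
x-\mu=\sum_{y\in Y}\beta_y(\mu-y),\qquad\mu\in P,\quad Y\subset O\text{ finite},\quad\beta_y\ge0.
\end{equation}

Given $x$, take a representation with $|Y|$ minimal. Then all $\beta_y$ are positive and the vectors $\mu-y$ are linearly independent. So $|Y|\le n-1$, and $\{x\}\cup Y$ is affinely independent, with $\mu$ in the relative interior of its convex hull. Also, $Y$ is non-redundant. For if $y,y'\in Y$ shared an action, any action optimal at their weighted average would be optimal at $y$. That average would then lie in $O$ and could replace them both.

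\medskip
\emph{Step 3: The case of fewer than $n-1$ balancing beliefs.} Suppose that points $x$ arbitrarily near $p$ have a representation with $|Y|\le n-2$. Choose vectors $w_1,\dots,w_{n-1}$ such that
\begin{itemize}[noitemsep,topsep=2pt]
\item $W(p+w_k)+W(p-w_k)<2W(p)$ for each $k$;
\item each point $p\pm w_k$ lies in $O$ or in the interior of a cell containing $p$;
\item those of the points $p\pm w_k$ that lie in $O$ form a non-redundant set.
\end{itemize}
They can be chosen one at a time. By \eqref{eq:kink}, the first condition holds on open sets of arbitrarily short vectors, and it implies that $p+w_k$ and $p-w_k$ share no action. The second holds on a dense open set. The third holds if $w_k$ is short enough, because the earlier points in $O$ share no action with beliefs near $p$.

These conditions survive replacing $p\pm w_k$ by $x\pm w_k$ for $x$ near $p$, and perturbing the $w_k$. Take such an $x$ with a minimal representation of size at most $n-2$. Perturb $Y$, and with it $x$, so that each $y\in Y$ has a unique optimal action. Perturb the $w_k$ so that none is parallel to the affine hull of $\{x\}\cup Y$.

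Each $y\in Y$ shares an action with at most one of the points $x\pm w_k$. As $|Y|<n-1$, the set $Y\cup\{x-w_k,x+w_k\}$ is non-redundant for some $k$. It is affinely independent, and $\mu$ is in the relative interior of its convex hull. The simplex property at $\mu$ gives $2W(x)\le W(x+w_k)+W(x-w_k)$, a contradiction.

\medskip
\emph{Step 4: The remaining case.} Otherwise, there is a ball $N$ about $p$ in which no point has a representation with $|Y|\le n-2$. Take a minimal representation \eqref{eq:rep} of a point of $N$, so that $|Y|=n-1$. The cone with apex $\mu$ spanned by the vectors $\mu-y$ has full dimension and meets $N$. Its boundary misses $N$, since boundary points have shorter representations. So $p$ lies in its interior.

Thus $\{p\}\cup Y$ is a non-redundant set forming the vertices of a simplex with $\mu$ in its interior. This survives perturbing $Y$, so we may assume that $Y\subset\inter\Delta$ and that $\eta\ne0$ on $Y$. Let $\ell_Y$ be the affine function equal to $W$ on $\{p\}\cup Y$.

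We claim that $\ell_Y-\ell_p$ is a multiple of $\eta$. If not, there is a direction $w$ along which $\ell_Y-\ell_p$ is constant and $\eta$ is not. By \eqref{eq:kink}, $W<\ell_Y$ at both $p+tw$ and $p-tw$ for small $t>0$. The set $S=Y\cup\{p-tw,p+tw\}$ is non-redundant for small $t$. Since $\mu\notin\conv Y$, every distribution on $S$ with mean $\mu$ gives $W$ an expectation below $\ell_Y(\mu)$. But the distribution on $\{p\}\cup Y\subset\conv S$ with mean $\mu$ attains $\ell_Y(\mu)$. This contradicts Theorem \ref{thm:one} at $\mu$.

So $\ell_Y=\ell_p+\tau_Y\eta$ for a number $\tau_Y$, and the same holds for every small perturbation of $Y$. Any one point of $Y$ determines $\tau_Y$, and $|Y|\ge2$. Moving one point $y\in Y$ while fixing the others therefore leaves $\ell_Y$ unchanged. Hence $f=W-\ell_Y$ vanishes on a neighborhood of $y$.

By Corollary \ref{cor:radial}, $f$ is radially convex at $\mu$. Its slope in the direction $y-\mu$ equals $-f(\mu)/t$ for $t$ near $1$, so $f(\mu)\ge0$. The simplex property for $\{p\}\cup Y$ gives $f\le0$ on a neighborhood of $\mu$. So $f(\mu)=0$, and in every direction the slope is nonnegative for small $t<0$. As slopes are nondecreasing, $f\ge0$ on all of $\Delta$. But $f(p)=0$, so $J(p)\ge0$. This contradicts Step 1.
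\end{proof}

\end{document}
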